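\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*),itemsep=0pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\sseq}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\vol}{vol}
\newcommand{\step}[1]{\par\medskip\textbf{#1}}

\begin{document}

\title{\textsc{Expander minors and subdivisions in percolated expander graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
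\maketitle

\begin{abstract}
Let $G$ be a graph in which every set of exactly $k$ vertices has at least $dk$ neighbours. Hollom proved that, for $p=(1+\eps)/d$ with $\eps\geq\eps_0(d)$, the percolated graph $G_p$ is likely to contain a cycle of length $\Omega_\eps(kd)$. We prove that expansion itself survives percolation. For every $\eps>0$ and $p\geq(1+\eps)/(d+1)$, with probability $1-\exp(-\Omega_\eps(kd))$ the graph $G_p$ has a minor in which all sets of size up to $\Omega_\eps(kd)$ expand by a factor $\Omega_\eps(1)$. Hence $G_p$ has treewidth $\Omega_\eps(kd)$, and contains a subdivision of every subcubic graph on up to $\Omega_\eps(kd/\log(kd))$ vertices; both orders are optimal. For fixed $d$ we also find a subdivision of any fixed graph of maximum degree $\lceil d\rceil+2$, which is the largest degree possible. Each of these results proves a strong form of a conjecture of Hollom.
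\end{abstract}

\section{Introduction}

Keeping each edge of a finite graph $G$ independently with probability $p$ produces the \emph{percolated} graph $G_p$. When $G=K_n$, a theorem of Ajtai, Koml\'os and Szemer\'edi \cite{AKS} gives paths and cycles of linear length as soon as $p=(1+\eps)/n$, and it is natural to ask which properties of the host graph are responsible. Minimum degree $d$ is enough to give a path \cite{KS13} and a cycle \cite{KS14} of length $\Omega_\eps(d)$ at $p=(1+\eps)/d$. In order to find structures much larger than the degree, Collares, Diskin, Erde and Krivelevich \cite{CDEK} considered vertex expansion at a single scale. We write $N(S)$ for the set of vertices outside $S$ with a neighbour in $S$.

\begin{definition}
A graph on at least $k$ vertices is an \emph{$({=}k,d)$-vertex expander} if $|N(S)|\geq dk$ whenever $|S|=k$. A non-empty graph is an \emph{$(m,a)$-vertex expander} if $|N(S)|\geq a|S|$ whenever $|S|\leq m$.
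\end{definition}

It was shown in \cite{CDEK} that percolating an $({=}k,d)$-vertex expander with $p=(1+\eps)/d$ typically leaves a path of length $\Omega_\eps(kd)$. The corresponding statement for cycles was conjectured there, and Hollom proved the following.

\begin{theorem}[\cite{Hol}, Theorem 1.3]\label{thm:hollom}
Fix $d>1$ and $\eps\geq\eps_0(d)$, and let $p=(1+\eps)/d$. If $G$ is an $({=}k,d)$-vertex expander then, as $k\to\infty$, the probability that $G_p$ has a cycle of length $\Omega_\eps(kd)$ is at least $1-\exp(-\Omega_\eps(k/d))$.
\end{theorem}

Here $\eps_0(d)$ has order $d^{-1/2}$. As a strengthening of this theorem, Hollom conjectured that $G_p$ contains a subdivision of any fixed graph of maximum degree $3$ with high probability, and suggested that even maximum degree $d$ might be allowed \cite[Conjecture 4.2]{Hol}.

Our main result replaces the cycle by an expander on the same scale.

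\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $\delta>0$ such that the following holds for all $k\in\mathbb N$ and all real $d\geq1$. If $G$ is an $({=}k,d)$-vertex expander and $p\geq(1+\eps)/(d+1)$, then with probability at least $1-\exp(-\delta kd)$ the graph $G_p$ has a $(\delta kd,\delta)$-vertex expander as a minor.
\end{theorem}

\begin{corollary}\label{cor:main}
For every $\eps>0$ there is $c>0$ such that, in the setting of Theorem~\ref{thm:main} and for $kd$ large in terms of $\eps$, with probability at least $1-\exp(-ckd)$ the graph $G_p$
\begin{enumerate}
\item has treewidth at least $ckd$, and contains a cycle of length at least $ckd$;
\item contains as a minor every graph $H$ with at most $ckd/\log(kd)$ vertices and edges, and so contains a subdivision of every such $H$ of maximum degree at most $3$;
\item has a complete minor of order at least $c\sqrt{kd}$.
\end{enumerate}
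\end{corollary}

Part (i) contains Theorem~\ref{thm:hollom}, with a wider range of $p$ and a smaller failure probability. Part (ii) proves Hollom's conjecture, and allows $H$ to grow with $k$ and $d$. Our second theorem determines exactly which degrees can be allowed when $H$ is fixed.

\begin{theorem}\label{thm:degree}
Fix $d\geq1$, a probability $p>1/(d+1)$, and a graph $H$ of maximum degree at most $\lceil d\rceil+2$. If $G$ is an $({=}k,d)$-vertex expander, then $G_p$ contains a subdivision of $H$ with probability tending to $1$ as $k\to\infty$.
\end{theorem}

All the orders of magnitude in Corollary~\ref{cor:main} are optimal. So is the degree $\lceil d\rceil+2$ and, for integer $d$, so is the threshold $1/(d+1)$. We do not optimise the dependence on $\eps$, and our constant $c$ is smaller than the constant of order $\eps^2$ obtained for cycles in \cite{Hol}.

Large minors in $G_p$ have been found before under other hypotheses. For hosts of minimum degree $d$, which is the case $k=1$, Erde, Kang and Krivelevich \cite{EKK} found complete minors of order $\sqrt d$ up to a polylogarithmic factor. For regular hosts with global expansion, see Krivelevich, Lubetzky and Sudakov \cite{KLS} and Diskin, Kang, Krivelevich and Markbreit \cite{DKKM}. The difficulty in our setting is that neither the order nor the degrees of $G$ are bounded in terms of $k$ and $d$.

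After the outline below, Section~\ref{sec:prelim} collects our tools. Theorem~\ref{thm:main}, Corollary~\ref{cor:main} and Theorem~\ref{thm:degree} are proved in Sections~\ref{sec:main}, \ref{sec:cor} and~\ref{sec:degree}. Section~\ref{sec:conclusion} contains the examples showing optimality, and some questions.

\subsection{Proof outline}

A graph on $n$ vertices containing no expander can be broken up. After deleting a small set $X$, it falls into small classes whose neighbourhoods have total size $O(\delta n)$. We first show that, whichever small set $X$ is deleted, a positive proportion of the vertices lie in connected sets of $G_p-X$ which expand poorly in $G-X$. These sets must make up the shortfall by expanding into $X$. We would like to conclude that the classes have many neighbours in $G_p$, but there are far too many possible partitions into classes for a union bound.

Instead, we put the vertices of $X$ back one at a time, starting with those which meet few classes, and merge the sets that they join within a class. If the number of sets falls quickly, then the whole process has a short description, and a union bound does apply. If it does not, then we obtain a \emph{frame}: a family of disjoint connected sets which expand into a set $Y$, and which greatly outnumber $Y$.

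Attaching these sets to the vertices of $Y$ gives a smaller instance of the original problem. The surplus of sets pays for the sprinkling and for the constant factors lost on the way, so the argument can be repeated with the same constants. As $G$ is finite, it must eventually find an expander.

For Theorem~\ref{thm:degree} we find linearly many disjoint bounded subgraphs, each of which certifies locally that some vertex can serve as a branch vertex. We then link several of these vertices to a single complete minor.

\section{Preliminary results}\label{sec:prelim}

For a vertex set $U$, let $\partial U$ be the set of vertices of $U$ with a neighbour outside $U$. A \emph{separation} of a graph is a pair $(A,B)$ of sets covering its vertices, with no edge between $A\sm B$ and $B\sm A$. Its \emph{order} is $|A\cap B|$. A \emph{balanced separator} of an $n$-vertex graph is a set whose deletion leaves components of size at most $2n/3$. We use Chernoff's bound freely, as well as the fact that an $n$-set has at most $(e/\alpha)^{\alpha n}$ subsets of size at most $\alpha n$, for $0<\alpha\leq1$.

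\subsection{Expansion}

We first pass from expansion at one scale to expansion at all small scales.

\begin{lemma}\label{lem:clean}
Let $0<\eta\leq1/100$ and $D=d+1\geq2$. Every $({=}k,d)$-vertex expander $G$ has an induced subgraph $G'$, on a set $V$ of at least $\eta kD/2$ vertices, such that for all disjoint $U,Z\sseq V$,
\begin{enumerate}
\item if $|U|\leq\eta k+1$, then $|U|+|N_{G'}(U)|\geq(1-\eta)D|U|$;
\item if $|U|+|Z|\leq\eta^2kD$, then $e(U,V\sm(U\cup Z))\geq(1-2\eta)D|U|-|U|-|Z|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $f(S)=|S\cup N_G(S)|$ is increasing, so $f(S)\geq kD$ when $|S|\geq k$. Let $B$ be maximal subject to $|B|<k$ and $f(B)\leq(1-\eta)D|B|$, and put $G'=G-B$. For non-empty $U\sseq V$ we have $|U|+|N_{G'}(U)|\geq f(B\cup U)-f(B)$. If $|B\cup U|<k$, this exceeds $(1-\eta)D|U|$ by maximality. Otherwise it is at least
\[kD-(1-\eta)D(k-1)\geq(1-\eta)D(\eta k+1).\]
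This proves (i). Let $\ell=\lfloor\eta k\rfloor+1$. As $G$ has at least $2k$ vertices, we have $|V|\geq\ell$, and then (i) gives $|V|\geq\eta kD/2$.

If $|U|\leq\ell$, then (ii) follows from (i). If $|U|>\ell$, then each $\ell$-subset of $U$ sends at least $(1-\eta)D\ell-|U|-|Z|\geq(1-2\eta)D\ell$ edges to $V\sm(U\cup Z)$, and we average over these subsets.
\end{proof}

\begin{lemma}\label{lem:peel}
Suppose that no subgraph of an $n$-vertex graph $F$ is an $(m,\delta)$-vertex expander. Then there is a set $X$ of at most $\delta n$ vertices, and a partition of $V(F)\sm X$ into classes $U_i$ of size at most $m$, such that $N(U_i)\sseq X$ for all $i$ and $\sum_i|N(U_i)|\leq2\delta n$.
\end{lemma}

\begin{proof}
Remove non-empty sets $V_1,V_2,\dots$ of size at most $m$ until no vertex is left, in such a way that the set $X_i$ of remaining neighbours of $V_i$ has size less than $\delta|V_i|$. Let $X=\bigcup_i X_i$ and $U_i=V_i\sm X$. A vertex of $U_i$ has no neighbour in any earlier $V_j$, so $N(U_i)\sseq X_i\cup(V_i\cap X)$.
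\end{proof}

\subsection{Weighted graphs and concentration}

A \emph{weighted graph} $(V,w)$ assigns a weight $w(x,y)\geq0$ to each pair of distinct vertices. For disjoint sets $U,X$, let $w(U,X)$ be the total weight between them, and put
\[b(U,X)=\sum_{x\in X}\min\{1,w(U,x)\}.\]
Note that $b$ is increasing and subadditive in $U$. The random graph $\Gamma(w)$ contains each pair $xy$ independently with probability $1-e^{-w(x,y)}$. The union of independent copies of $\Gamma(w)$ and $\Gamma(w')$ is a copy of $\Gamma(w+w')$, and contracting disjoint vertex sets corresponds to adding their weights.

We will explore random graphs with independent edges by means of \emph{queries}, chosen adaptively. A query names a set of pairs, disjoint from those named earlier, and asks whether one of them is an edge.

\begin{lemma}\label{lem:query}
Let $I$ be the number of positive answers in such an exploration, and let $\Pi$ be the sum, over the queries made, of the probability of a positive answer. Then for all $t>0$,
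\[\EE\exp\big((1-e^{-t})\Pi-tI\big)\leq1.\]
\end{lemma}

\begin{proof}
A Bernoulli variable $\xi$ with mean $q$ has $\EE e^{-t\xi}\leq\exp(-(1-e^{-t})q)$. So the running value of the exponential is a supermartingale.
\end{proof}

We also need the following form of Talagrand's inequality; see \cite[Section 7.7]{AS}.

\begin{theorem}\label{thm:talagrand}
Let $\Xi$ be a function of a random graph with independent edges, which changes by at most $\lambda$ when one edge is added or removed. Suppose that whenever $\Xi\geq s$, the graph has a set of at most $r$ edges whose presence guarantees $\Xi\geq s$. Then $\PP(\Xi\geq s)\,\PP(\Xi\leq s-t)\leq\exp(-t^2/(4\lambda^2r))$ for all $t>0$.
\end{theorem}

\subsection{Minors and separators}

\begin{theorem}[Mader \cite{Mad67}]\label{thm:mader}
For every $h$ there is $C_h$ such that every graph with no subdivision of $K_h$ is $C_h$-degenerate.
\end{theorem}

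The next statement is obtained by iterating the separator theorem of Alon, Seymour and Thomas.

\begin{theorem}[\cite{AST}]\label{thm:ast}
For all $t$ and $\alpha>0$ there is $s$ such that every $n$-vertex graph with no $K_t$ minor has a set of at most $\alpha n$ vertices whose deletion leaves components of size at most $s$.
\end{theorem}

\begin{theorem}[Robertson and Seymour {\cite[(5.3)]{RS}}; see {\cite[Section 6.1]{GM}}]\label{thm:rs}
Let $Z$ be a vertex set in a graph $F$, and fix the branch sets of a complete minor of $F$ of order at least $2|Z|$. Suppose that no separation $(A,B)$ of order less than $|Z|$ has $Z\sseq A$ and a branch set inside $B\sm A$. Then $F$ has a $K_{|Z|}$ minor in which every branch set contains exactly one vertex of $Z$.
\end{theorem}

The last result, which is needed only for Corollary~\ref{cor:main}(iii), was announced by Kawarabayashi and Reed \cite{KR}. It is proved in a recent preprint of Conroy, Le and Spalding-Jamieson.

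\begin{theorem}[\cite{CLS}]\label{thm:cls}
Every $n$-vertex graph with no $K_t$ minor has a balanced separator of size $O(t\sqrt n)$.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The proof moves back and forth between two kinds of weighted graph.

\begin{definition}\label{def:super}
A weighted graph $(V,w)$ on $n\geq M$ vertices is \emph{$(\gamma,M)$-supercritical} if the following holds for each $X\sseq V$ with $|X|\leq\gamma n$. With probability at least $1-e^{-\gamma n}$, the graph $\Gamma(w)-X$ has a family $\cC$ of disjoint connected sets, covering at least $\gamma n$ vertices, such that
\begin{equation}\label{eq:super}
b(U,X)\geq\gamma|U|\quad\text{whenever $U$ is a union of members of $\cC$ and $|U|\leq M$.}
\end{equation}
\end{definition}

\begin{definition}
Consider a bipartite weighted graph with parts $S$ and $Y$; we call the vertices of $Y$ \emph{hubs}. For $Z\sseq Y$, let
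\[\Dom_A(Z)=\{s\in S: w(s,Y\sm Z)<1/A\}.\]
The graph is an \emph{$(A,R,M)$-frame} if $|S|>R|Y|$, and $|\Dom_A(Z)|\leq A|Z|$ for all $Z\sseq Y$ with $|Z|\leq M$.
\end{definition}

An $(A,R,M)$-frame has the following simple properties.
\begin{enumerate}[label=(F\arabic*)]
\item If $R\geq A$, then it has more than $M$ hubs, because $\Dom_A(Y)=S$.
\item It remains a frame when $A$ is increased. Multiplying its weights by $\theta\in(0,1]$ gives an $(A/\theta,R,M)$-frame.
\item If $|\Dom_{2A}(Z)|>R'|Z|$, then $\Dom_{2A}(Z)$ and $Z$ induce a $(2A,R',M)$-frame. Indeed, if $Z'\sseq Z$ and $s\in\Dom_{2A}(Z)$ has $w(s,Z\sm Z')<1/(2A)$, then $s\in\Dom_A(Z')$.
\end{enumerate}

We begin by showing that expanders are supercritical. The exploration used here is the one behind the bound of Benjamini and Schramm \cite{BS} on the critical probability of a non-amenable graph.

\begin{lemma}\label{lem:start}
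For each $0<\eta\leq1/100$ there is $\gamma\in(0,1)$ such that the following holds when $kd$ is large in terms of $\eta$. Let $G'$ be as in Lemma~\ref{lem:clean}, let $p_1=(1+12\eta)/D$, and give weight $-\log(1-p_1)$ to the edges of $G'$ and weight $0$ to all other pairs. The resulting weighted graph $(V,w)$ is $(\gamma,\eta^2kD/2)$-supercritical.
\end{lemma}

\begin{proof}
Let $n=|V|$ and fix $X$ with $|X|\leq n/2$. For $W\sseq V\sm X$, put
\[\vol(W)=|W|+e(W,V\sm(X\cup W)),\qquad\psi(W)=\frac{1+10\eta}{D}\vol(W)-|W|.\]
Call $W$ \emph{thin} if $\vol(W)\leq(1-4\eta)D|W|$. A union of disjoint thin sets is thin.

Let $U$ be thin with $|U|\leq\eta^2kD/2$. We claim that $b(U,X)\geq\eta|U|$. This is clear if $Z=\{x\in X:w(U,x)\geq1\}$ has size at least $\eta|U|$. Otherwise Lemma~\ref{lem:clean}(ii) gives $e(U,X\sm Z)\geq2\eta D|U|-|Z|\geq\eta D|U|$, and the claim follows as each edge has weight at least $1/D$. It therefore suffices to show that, with probability $1-\exp(-\Omega_\eta(n))$, at least $\eta n/96$ vertices can be covered by disjoint thin connected sets of $\Gamma(w)-X$.

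Fix $S\sseq V\sm X$, and let $W$ be the union of the components of $\Gamma(w)-X$ meeting $S$. Explore $W$ from $S$ by querying, one at a time, the edges which leave the set found so far. There are $|W|-|S|$ positive answers and at least $\vol(W)-|S|$ queries. Since $(1-e^{-\eta})p_1\geq\eta(1+10\eta)/D$ and $(1+10\eta)/D\leq0.6$, Lemma~\ref{lem:query} with $t=\eta$ gives
\begin{equation}\label{eq:mgf}
\EE e^{\eta\psi(W)}\leq e^{-0.4\eta|S|}.
\end{equation}
A set which is not thin has $\psi>0$. So the component of any given vertex is thin with probability at least $1-e^{-0.4\eta}\geq\eta/3$.

Choose $L$ with $\log(eL)/L\leq\eta^4/48$, and call a set \emph{large} if it has at least $L$ vertices. Suppose that the large components which are not thin cover $u\geq\eta n/96$ vertices. Select each of them independently with probability $\eta$, and let $W$ be the union of those selected. The expectation of $\vol(W)$ is at least $\eta(1-\eta)(1-4\eta)Du$, and that of $|W|$ is $\eta u$. So for some selection,
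\[\psi(W)\geq\eta u\big((1+10\eta)(1-5\eta)-1\big)\geq4\eta^2u\geq\eta^3n/24.\]
This $W$ arises as above from a set $S$ of size at most $n/L$. By \eqref{eq:mgf} and a union bound, our supposition has probability at most $(eL)^{n/L}e^{-\eta^4n/24}\leq e^{-\eta^4n/48}$.

Finally, let $\Xi$ be the largest number of vertices covered by disjoint connected sets, each of which is thin or large. We have $\EE\Xi\geq\eta n/6$ and $\Xi\leq n$, so $\PP(\Xi\geq\eta n/12)\geq\eta/12$. Deleting an edge splits at most one of the sets in two, and a large part may be kept, so $\Xi$ falls by at most $2L$. A lower bound on $\Xi$ is certified by a forest, which has at most $n$ edges. By Theorem~\ref{thm:talagrand}, we have $\Xi>\eta n/24$ with probability $1-\exp(-\Omega_\eta(n))$. In that case either disjoint thin connected sets, or large components, cover $\eta n/48$ vertices. Together with the previous paragraph, this completes the proof.
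\end{proof}

The next lemma is the heart of the argument.

\begin{lemma}\label{lem:key}
Let $0<\gamma<1$ and $R\geq1$, and let $\delta>0$ be sufficiently small in terms of $\gamma$ and $R$. Let $(V,w)$ be $(\gamma,M)$-supercritical, with $n$ vertices. With probability at least $1-2e^{-\delta n}$, one of the following holds.
\begin{enumerate}
\item $\Gamma(w)$ contains an $(M/2,\delta)$-vertex expander.
\item There are a set $Y$ of at most $\delta n$ vertices and a family $S$ of disjoint connected sets of $\Gamma(w)-Y$ which, with the weights $w(s,y)$, form a $(4/\gamma,R,\gamma M/8)$-frame.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\zeta=\gamma^2/3000$ and $r_j=2^{4^j}$ for $j\geq0$. We may assume that $\delta<\zeta^2/(128R)$. For each $X$ with $|X|\leq\delta n$, choose a family $\cC$ as in Definition~\ref{def:super}, when one exists, by a rule depending only on $\Gamma(w)-X$.

\step{The merging process.}
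Suppose that (i) fails. Take $X$ and the classes from Lemma~\ref{lem:peel}, with $m=M/2$, and suppose that $\cC$ exists for this $X$. Each member of $\cC$ lies in one class. Let $r(x)$ be the number of classes in which $x\in X$ has a neighbour, so that $\sum_x r(x)\leq2\delta n$. Put $Y_0=X$ and $Y_j=\{x\in X:r(x)>r_j\}$ for $j\geq1$. Then
\begin{equation}\label{eq:Yj}
|Y_j|\leq2\delta n/r_j\qquad\text{for all }j\geq0.
\end{equation}

We maintain a family of disjoint vertex sets called \emph{groups}, each with a \emph{load}. At first the groups are the members of $\cC$, and their loads are $0$. In stage $j\geq1$ we take the vertices $x\in Y_{j-1}\sm Y_j$ in a fixed order, and do the following for each.
\begin{itemize}[itemsep=0pt]
\item For every group $P$, query whether $x$ has a neighbour in $P$, and add $\min\{1,w(P,x)\}$ to the load of $P$.
\item Within each class, replace the groups adjacent to $x$, if there are any, by their union, and add up their loads.
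\end{itemize}
At the end of the stage, we discard every group $P$ whose load exceeds $\gamma|P|/32$. By subadditivity, each group $P$ remaining after stage $j$ satisfies
\begin{equation}\label{eq:load}
b(P,X\sm Y_j)\leq\gamma|P|/32.
\end{equation}
Let $q_j$ be the number of these groups, and let $q_0=|\cC|$. We say that the process \emph{collapses} if $q_j\leq\zeta n8^{-j}$ for all $j\geq0$.

\step{Collapse is unlikely.}
Let $\Lambda$ be the total load added during the process, and let $I$ be the number of positive answers. If the process collapses, then every group is eventually discarded, so $\Lambda>\gamma^2n/32$. Call a positive answer at $x$ \emph{new} if it is the first one at $x$ from its class, and \emph{repeated} otherwise. There are at most $\sum_x r(x)\leq\zeta n$ new answers. Each repeated answer reduces the number of groups by one. So there are at most $q_0\leq\zeta n$ repeated answers in total, and at most $q_{j-1}\leq\zeta n8^{1-j}$ in stage $j$. In particular, $I\leq2\zeta n$.

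A collapsing process can thus be carried out with no knowledge of the classes, given the following \emph{advice}.
\begin{itemize}[itemsep=0pt]
\item The sets $Y_1\supseteq Y_2\supseteq\dotsb$. By \eqref{eq:Yj} there are at most $\prod_{j\geq0}2^{2\delta n/r_j}\leq2^{\zeta n}$ choices.
\item A binary word of length $\lfloor2\zeta n\rfloor$, saying which positive answers are new.
\item For each $j\geq1$, a word of length $\lfloor\zeta n8^{1-j}\rfloor$ over $\{1,\dots,r_j\}$. Its $i$th letter concerns the $i$th repeated answer of stage $j$, and says which of the new answers at the same vertex came from the same class.
\end{itemize}
Words are padded if necessary. As $\sum_{j\geq1}8^{1-j}4^j=8$, there are at most $2^{11\zeta n}$ choices of advice.

Now fix any $X$ with $|X|\leq\delta n$, condition on an outcome of $\Gamma(w)-X$ for which $\cC$ exists, and fix any advice. Run the process according to this advice, halting if the advice runs out or is meaningless. This is an exploration of pairs meeting $X$, which are still unexposed, and $\Pi\geq(1-1/e)\Lambda$. Since $(1-1/e)^2>1/3$, Lemma~\ref{lem:query} gives $\EE e^{\Lambda/3-I}\leq1$. Hence the probability that some advice yields $\Lambda>\gamma^2n/32$ and $I\leq2\zeta n$ is at most
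\[2^{11\zeta n}\exp(2\zeta n-\gamma^2n/96)\leq\exp(-\gamma^2n/200).\]
Take a union bound over $X$. Outside an event of probability at most
\[(e/\delta)^{\delta n}\big(e^{-\gamma n}+e^{-\gamma^2n/200}\big)\leq2e^{-\delta n},\]
if (i) fails then $\cC$ exists and the process does not collapse. We show that (ii) then holds.

\step{Finding the sets.}
Let $j$ be minimal with $q_j>\zeta n8^{-j}$, and put $Y=Y_j$. We will find more than $R|Y|$ disjoint connected sets in $\Gamma(w)-Y$, each containing a \emph{core} $P$ which is a non-empty union of members of $\cC$ and satisfies
\begin{equation}\label{eq:core}
|P|\leq M/2\qquad\text{and}\qquad b(P,X\sm Y)\leq\gamma|P|/2.
\end{equation}
If $j=0$, the members of $\cC$ will do, since $Y=X$ and $q_0>\zeta n\geq R|X|$.

Suppose that $j\geq1$. Then $q_{j-1}<8q_j$, so at least half of the groups remaining after stage $j$ are unions of at most $16$ of the groups remaining after stage $j-1$. From each such union choose the largest constituent $P$. It lies in one class, so by \eqref{eq:load} it satisfies \eqref{eq:core}. We have chosen $q>\zeta n8^{-j}/2$ sets $P$.

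Let $P^+$ consist of $P$ and the vertices of $X$ at which the merges forming $P$ took place. This set is connected in $\Gamma(w)$ and avoids $Y_{j-1}$. A vertex $x\in X\sm Y_{j-1}$ lies in at most $r(x)\leq r_{j-1}$ of the sets $P^+$. So the intersection graph of these sets has degree sum at most $2\delta nr_{j-1}$. By Tur\'an's theorem, we can select pairwise disjoint sets $P^+$, in number at least
\[\frac{q^2}{q+2\delta nr_{j-1}}\geq\frac{\zeta^2n}{8\cdot64^jr_{j-1}}\geq\frac{\zeta^2n}{64r_j}>R|Y|.\]
Here we used $q\leq n$, the inequality $64^jr_{j-1}\leq8r_j$, and \eqref{eq:Yj}.

\step{The sets form a frame.}
Let $A=4/\gamma$, and suppose that some $Z\sseq Y$ with $|Z|\leq\gamma M/8$ has $|\Dom_A(Z)|>A|Z|$. Let $U$ be a minimal union of cores of members of $\Dom_A(Z)$ with $|U|>A|Z|$. Then $|U|\leq A|Z|+M/2\leq M$, and
\[b(U,X)\leq b(U,X\sm Y)+|Z|+w(U,Y\sm Z)<\frac{\gamma|U|}2+\frac{\gamma|U|}4+\frac{\gamma|U|}4.\]
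This contradicts \eqref{eq:super}.
\end{proof}

We now go in the other direction. It is important that the constant $1/25$ below does not depend on $A$.

\begin{lemma}\label{lem:stars}
Let $A\geq1$, and consider an $(A,10^5A^2,M)$-frame with weights $w$. There is a set of $n>M$ hubs with the following property. With probability at least $1-e^{-n}$, the graph $\Gamma(w/3)$ contains disjoint stars (possibly trivial), one centred at each of these hubs, whose contraction turns $w/3$ into a $(1/25,M/2)$-supercritical weighted graph on the $n$ stars.
\end{lemma}

\begin{proof}
Among the induced subgraphs which are $(A',10^5A'^2,M)$-frames for some $A'\geq1$, take one with the fewest hubs. Rename its parts $S,Y$ and its parameter $A$. Then $n=|Y|>M$ by (F1). By (F3) and minimality,
\begin{equation}\label{eq:balanced}
|\Dom_{2A}(Z)|\leq4\cdot10^5A^2|Z|\qquad\text{for all }Z\subsetneq Y.
\end{equation}

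Let $\rho=\lceil1800A\rceil$. We build the stars greedily, writing $T$ for the set of hubs which have received $\rho$ leaves. While $|T|<n/8$, take an untested vertex $s\in S\sm\Dom_{2A}(T)$ and expose its edges in $\Gamma(w/3)$. If it has a neighbour in $Y\sm T$, make it a leaf of one such neighbour. Each test succeeds with conditional probability at least $1-e^{-1/(6A)}\geq1/(7A)$. By \eqref{eq:balanced}, we can run out of vertices to test only after more than $10^5A^2n/2$ tests, of which at most $\rho n\leq1801An$ have succeeded. Since $10^5/14>7000$, Chernoff's bound shows that this has probability at most $e^{-n}$. So we may assume that we reach $|T|\geq n/8$.

Identify each star with its centre, and let $w^*$ be the contraction of $w/3$. If $W\sseq T$ and $W\sseq Z\sseq Y$, then
\begin{equation}\label{eq:spread}
|Z|\leq\min\{M,900|W|\}\quad\text{implies}\quad w^*(W,Y\sm Z)\geq300|W|.
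\end{equation}
Indeed, at most $A|Z|\leq\rho|W|/2$ of the leaves attached to $W$ lie in $\Dom_A(Z)$, and each of the others contributes at least $1/(3A)$.

Fix $X\sseq Y$ with $|X|\leq n/25$. With probability at least $1-2^ne^{-2n}\geq1-e^{-n}$, every bipartition of $Y\sm X$ of weight more than $2n$ is crossed by an edge of $\Gamma(w^*)$. Assume this. By considering a random bipartition of the components of $\Gamma(w^*)-X$, we see that the total weight between distinct components is at most $4n$. So the quantities
\[\sigma(C)=|C|+w^*(C,Y\sm(X\cup C))\]
sum to at most $9n$ over all components $C$. Let $\cC$ consist of the components with $\sigma(C)\leq300|C\cap T|$. These cover at least $n/8-n/25-9n/300\geq n/25$ vertices.

Let $U$ be a union of members of $\cC$ with $|U|\leq M/2$, and suppose that $b(U,X)<|U|$, where $b$ is computed from $w^*$. Put $W=U\cap T$ and $Z=U\cup\{x\in X:w^*(U,x)\geq1\}$. Then $|Z|<2|U|\leq\min\{M,600|W|\}$, and
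\[w^*(W,Y\sm Z)\leq b(U,X)+w^*(U,Y\sm(X\cup U))<\sum_{C\sseq U}\sigma(C)\leq300|W|.\]
This contradicts \eqref{eq:spread}, and so \eqref{eq:super} holds.
\end{proof}

Applying the last two lemmas in turn costs a constant factor in $M$. We now show that this factor can be regained, unless the frame has a small dense part, in which case we finish at once.

\begin{lemma}\label{lem:iterate}
For every $A\geq100$ there are $R\geq A$ and $\delta>0$ such that the following holds for all $m>0$. If $w$ is the weight function of an $(A,R,m)$-frame, then $\Gamma(w)$ has an $(m/4,\delta)$-vertex expander as a minor with probability at least $1-\sum_{n>m}3e^{-\delta n}$.
\end{lemma}

\begin{proof}
Let $A_1=10^5(2A)^2$ and $R=10^5A_1^2$. Take $\delta\leq400^{-2}$ small enough for Lemma~\ref{lem:key} with this $R$ and $\gamma=1/25$.

Given an $(A',10^5A'^2,M)$-frame with $A'\geq1$, we perform a \emph{round} as follows. Split its weights into three equal parts. Expose the first part and apply Lemma~\ref{lem:stars}, which specifies a number $n>M$, at most the number of hubs. Contract the stars, expose the second part, and apply Lemma~\ref{lem:key}. With probability at least $1-3e^{-\delta n}$, we obtain either an $(M/4,\delta)$-vertex expander minor or a $(100,R,M/400)$-frame with at most $\delta n$ hubs. The vertices of this new frame are disjoint connected sets of the exposed graph, and its weights are supplied by the unexposed third part. So the random graph of the new frame may be taken to be a minor of the random graph of the old one.

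We prove, by induction on the number $|Y|$ of hubs, that the failure probability in the lemma is at most $\sum_{m<n\leq|Y|}3e^{-\delta n}$.

Suppose first that some $Z\sseq Y$ with $|Z|\leq400m$ has $|\Dom_{2A}(Z)|>A_1|Z|$. By (F3) we have a $(2A,A_1,m)$-frame with hub set $Z$, and we perform a round on it. A new frame would have at most $400\delta m\leq m/400$ hubs, contradicting (F1). So the round finds the desired minor with probability at least $1-3e^{-\delta n}$, where $m<n\leq|Y|$.

Otherwise, as $\Dom_{A_1}(Z)\sseq\Dom_{2A}(Z)$, our frame is an $(A_1,R,400m)$-frame, and we perform a round with these parameters. With probability at least $1-3e^{-\delta n}$, where $m<n\leq|Y|$, we find either the desired minor or a $(100,R,m)$-frame with fewer than $n$ hubs. The latter is an $(A,R,m)$-frame by (F2), and the induction hypothesis applies to it.
\end{proof}

We can now prove Theorem~\ref{thm:main}. By monotonicity we may assume that $\eps\leq1/10$ and $p=(1+\eps)/D$. We may also assume that $kd$ is large in terms of $\eps$, as the statement is trivial when $\delta kd<1$. Put $\eta=\eps/24$ and $M=\eta^2kD/2$, and let $(V,w)$ be the $(\gamma,M)$-supercritical graph given by Lemma~\ref{lem:start}. Each of its edges has weight at most $2p_1\leq3/D$, and
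\[-\log(1-p)+\log(1-p_1)\geq p-p_1=\eps/(2D).\]
So we may suppose that $G_p$ contains independent copies of $\Gamma(w)$ and $\Gamma(\eps w/6)$.

Let $A=24/(\gamma\eps)$, take $R$ from Lemma~\ref{lem:iterate}, and apply Lemma~\ref{lem:key} to $\Gamma(w)$. If (i) holds, we are done. If (ii) holds, then by (F2) the weights $\eps w/6$ give an $(A,R,\gamma M/8)$-frame, and Lemma~\ref{lem:iterate} provides the minor. All the constants depend only on $\eps$, and the total failure probability is $\exp(-\Omega_\eps(kd))$. \qed

\section{Proof of Corollary \ref{cor:main}}\label{sec:cor}

Let $F$ be an $(m,\delta)$-vertex expander, where $\delta\leq1$ and $m$ is large. It is enough to find the required structures in $F$. In the spirit of Koml\'os and Szemer\'edi \cite{KSz}, we first pass to a subgraph with weak global expansion.

If $|U|\leq m$, then $|\partial U|\geq\delta|U|/2$, since $N(U\sm\partial U)\sseq\partial U$. Put
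\[\varphi(u)=\frac\delta2\min\{u,(m/8)^{1/4}u^{3/4}\},\]
and let $U$ be a minimal set with $|\partial U|<\varphi(|U|)$. Such a set exists, as $V(F)$ qualifies, and $n=|U|>m$. If $(A,B)$ is a separation of $F[U]$ with $|A|,|B|\leq7n/8$, then minimality and concavity give
\[\varphi(n)+2|A\cap B|>|\partial A|+|\partial B|\geq\big((1/8)^{3/4}+(7/8)^{3/4}\big)\varphi(n)\geq1.1\varphi(n).\]
So $|A\cap B|>s$, where $s=\delta m^{1/4}n^{3/4}/100\leq n/100$. The components left by a balanced separator can be split into two parts of size at most $2n/3$. It follows that every balanced separator of $F[U]$ has more than $s$ vertices.

A graph of treewidth $t$ has a balanced separator of size at most $t+1$, and if $t\geq2$ it has a cycle of length more than $t$ \cite{Bir}. As $s\geq\delta m/100$, this proves (i). As $s/\sqrt n\geq\delta\sqrt m/100$, part (iii) follows from Theorem~\ref{thm:cls}.

For (ii) we use the method of Plotkin, Rao and Smith \cite{PRS}. For graphs which expand at all scales, the corresponding result is due to Krivelevich and Nenadov; see \cite{Kri}, and also \cite{CN}. A graph with at most $h$ vertices and edges is a minor of a subcubic graph with at most $3h$ vertices. So suppose that $H$ is subcubic, has $h$ vertices, and is not a minor of $F[U]$. We must bound $h$ from below.

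Let $\ell=2n/s$. Working in $F[U]$, we maintain a set $W$, a set $Z$, and branch sets for an induced subgraph of $H$, all disjoint, so that $N(W)$ is covered by $Z$ and the branch sets. At first $W=U$. While $|W|>2n/3$, we do one of the following.
\begin{itemize}[itemsep=0pt]
\item If some non-empty $W'\sseq W$ with $|W'|\leq|W|/2$ has at most $|W'|/\ell$ neighbours in $W$, move these neighbours to $Z$ and delete $W'$ from $W$.
\item Otherwise $F[W]$ has diameter $O(\ell\log n)$. Abandon every branch set with no neighbour in $W$, and pick a vertex of $H$ with no branch set. Remove from $W$ a tree on $O(\ell\log n)$ vertices which is adjacent to the at most three existing branch sets of its neighbours. This tree is the branch set of the vertex.
\end{itemize}
Each step shrinks $W$. Before the last step $|W|>2n/3$, and that step deletes at most half of $W$. So at the end, $Z$ and the branch sets form a balanced separator. As $|Z|\leq n/\ell=s/2$, we get $s=O(h\ell\log n)$. Thus
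\[h=\Omega\Big(\frac{s^2}{n\log n}\Big)=\Omega\Big(\frac{\delta^2\sqrt{mn}}{\log n}\Big)=\Omega\Big(\frac{\delta^2m}{\log m}\Big).\]
Finally, a graph with a subcubic minor $H$ contains a subdivision of $H$. \qed

\section{Proof of Theorem \ref{thm:degree}}\label{sec:degree}

Let $\Delta=\lceil d\rceil+2$ and $h=|V(H)|$. Apply Lemma~\ref{lem:clean}(i) with a small $\eta$, and rename $G$ and $k$. We may then assume that $G$ is a $(k,a)$-vertex expander on $n>k$ vertices, where $a$ is a constant with
\[a>\Delta-3\qquad\text{and}\qquad p(a+1)>1.\]

Let $L$ be a large constant. A vertex $v$ is \emph{robust} in a graph if, after deleting any set of fewer than $\Delta$ other vertices, the component of $v$ has at least $L$ vertices. A \emph{gadget} is a connected graph with at most $L^\Delta$ vertices and at most $L^\Delta$ edges, together with a robust vertex, its \emph{centre}.

Every robust vertex $v$ of a graph is the centre of a gadget in that graph. To see this, start with $Z=\varnothing$ and choose an $L$-vertex tree containing $v$ and avoiding $Z$. If $|Z|<\Delta-1$, recurse with $Z\cup\{z\}$ for each vertex $z\neq v$ of this tree. This produces at most $L^{\Delta-1}$ trees, and any set of fewer than $\Delta$ vertices other than $v$ misses one of them. Their union is the gadget.

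\begin{lemma}\label{lem:gadgets}
For every $L$ there is $c>0$ such that either $G$ contains $cn$ vertex-disjoint gadgets, or $G_p$ contains a subdivision of $K_h$ with probability $1-o(1)$ as $k\to\infty$.
\end{lemma}

\begin{proof}
The implicit constants in this proof do not depend on $c$. Let $X$ be the vertex set of a maximal family of disjoint gadgets, and suppose that $|X|\leq cL^\Delta n\leq n/2$. The graph $J=G-X$ has no robust vertex. So each of its vertices $u$ lies in a connected set $W_u$ with $|W_u|<L$ and $|N_J(W_u)|\leq\Delta-1$. In particular, $J$ has maximum degree less than $L+\Delta$.

Fix $a'$ with $\Delta-3<a'<a$. We claim that each vertex $v$ of $J$ lies in a connected set $P$ of size $O(1)$ with $|N_J(P)|\leq a'|P|$. If the component of $v$ has fewer than $L$ vertices, take that component. Otherwise start from a connected set $P\ni v$ of size $L$, and repeatedly replace $P$ by $P\cup W_u$ for some $u\in N_J(P)$, as long as there is one. The connected set $P\cup\{u\}$ meets $W_u$ and is not contained in it, so $N_J(W_u)$ meets $P$. Hence each step increases $|N_J(P)|$ by at most $(\Delta-2)-1<a'$, while it increases $|P|$ by between $1$ and $L$. The claim follows after boundedly many steps.

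As $J$ has bounded degree, there are $\Omega(n)$ disjoint such sets $P$. For each, fix a set $X_P\sseq N_G(P)\cap X$ of size $\min\{h,|N_G(P)\cap X|\}$. Call $P$ \emph{live} if, in $G_p$, it is connected and adjacent to every vertex of $X_P$. These events are independent and have probability $\Omega(1)$, so with probability $1-o(1)$ there are $\Omega(n)$ live sets.

Build a graph $Q$ on $X$ by considering the live sets in turn. If $X_P$ is not yet a clique, \emph{use} $P$ to add one new edge inside $X_P$. Then $G_p$ contains a subdivision of $Q$. Suppose that it contains no subdivision of $K_h$. By Theorem~\ref{thm:mader}, $Q$ has at most $C_h|X|$ edges and at most $2^{C_h}|X|$ non-empty cliques. For each unused live set $P$, the set $X_P$ is a clique, so it has size less than $h$ and equals $N_G(P)\cap X$. If $U$ is a union of unused live sets with the same $X_P$, and $|U|\leq k$, then
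\[a|U|\leq|N_G(U)|\leq a'|U|+|X_P|.\]
So, for large $k$, each clique occurs as $X_P$ at most $h/(a-a')$ times, and the empty set never does. There are therefore $O(|X|)=O(cn)$ live sets, which is a contradiction when $c$ is small.
\end{proof}

Given $\tau>0$, say that $v$ is \emph{trapped} in a graph $F$ if it lies in a connected set $W$ with $L\leq|W|\leq k$ and $|N_F(W)|\leq\tau|W|$. The next lemma is a version, for vertex boundaries, of Pete's anchored expansion estimate in the appendix to \cite{CP}.

\begin{lemma}\label{lem:trapped}
There is $\tau=\tau(a,p)>0$ such that every gadget $T\sseq G$, with centre $v$, satisfies
\[\PP(v\text{ is trapped in }G_p\mid T\sseq G_p)\leq\sum_{s\geq L}e^{-\tau s}.\]
\end{lemma}

\begin{proof}
Under the conditioning, edges are independent and each is present with probability at least $p$. Choose $t>0$ so that $\beta=(1-e^{-t})p(a+1)-t>0$. Fix $s\in[L,k]$ and a set $B\sseq\{1,\dots,2s\}$ of size at most $\tau s$. Explore from $v$, which is \emph{accepted}, by querying edges from accepted vertices to undiscovered ones. The $i$th vertex discovered is accepted unless $i\in B$.

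If a set $W$ of size $s$ traps $v$, then for some $B$ the accepted set is exactly $W$. In that case there are at most $s-1+\tau s$ positive answers. There are at least $(a+1)s-1$ queries, as one is directed at each vertex of $W\cup N_G(W)$ other than $v$. So $(1-e^{-t})\Pi-tI\geq(\beta-t\tau)s$. By Lemma~\ref{lem:query} and a union bound over $B$, this has probability at most $(2e/\tau)^{\tau s}e^{-(\beta-t\tau)s}$, which is at most $e^{-\tau s}$ for small $\tau$.
\end{proof}

Fix this $\tau$. The remaining step is deterministic. The extremal choice with which it begins is modelled on Mader's proof that dense graphs have highly connected subgraphs \cite{Mad72}.

\begin{lemma}\label{lem:link}
Let $L$ be large in terms of $h,\Delta,\tau$, let $0<c\leq1$, and let $k$ be large in terms of all of these. Suppose that a graph $F$ on $n>k$ vertices contains $cn$ vertex-disjoint gadgets whose centres are not trapped in $F$. Then $F$ contains a subdivision of $H$.
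\end{lemma}

\begin{proof}
Let $\kappa=(\Delta+1)h$ and $\mu=10\kappa$. Write $g(U)$ for the number of the given gadgets inside $U$, and put
\[f(U)=g(U)-c|U|-4|\partial U|+\mu,\]
where $\partial$ is always taken in $F$. If $(A,B)$ is a separation of $F[U]$ of order at most $\kappa$, then $g(A)+g(B)\geq g(U)-\kappa$, while $|A|+|B|\leq|U|+\kappa$ and $|\partial A|+|\partial B|\leq|\partial U|+2\kappa$. Hence
\begin{equation}\label{eq:superadd}
f(A)+f(B)\geq f(U).
\end{equation}
Call a set $A$ \emph{small} if $c|A|+4|\partial A|\leq4\mu$. We may assume that $\mu\leq\tau L$ and $4\mu/c\leq k$. As no centre is trapped,
\begin{equation}\label{eq:small}
\text{if $A$ is small, no connected set $W\sseq A\sm\partial A$ with $|W|\geq L$ contains a centre.}
\end{equation}
Indeed, the component of $F[A\sm\partial A]$ containing $W$ would trap that centre.

\step{A set which cannot be split.}
Choose $U$ minimal with $f(U)>0$ and $g(U)\geq\mu$; the set $V(F)$ has both properties. Write $g=g(U)$. Then
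\[c|U|+4|\partial U|<g+\mu\leq2g,\]
so more than $g/2$ gadgets lie in $U\sm\partial U$. By \eqref{eq:small}, $U$ is not small, and so $g>3\mu$.

We claim that every separation $(A,B)$ of $F[U]$ of order at most $\kappa$ has a side which is small and contains fewer than $\mu$ gadgets. If one side is $U$, then the other has at most $\kappa$ vertices, and the claim is clear. Otherwise, as $g>3\mu$, we may assume that $g(B)\geq\mu$. By minimality $f(B)\leq0$, so $f(A)>0$ by \eqref{eq:superadd}. By minimality again $g(A)<\mu$, and then $f(A)>0$ shows that $A$ is small.

\step{A complete minor.}
We next find a complete minor in $F[U]$, of order at least $\mu$, with the following property: if a separation $(A,B)$ of $F[U]$ of order at most $\kappa$ has a branch set inside $B\sm A$, then $A$ is small. In this situation all but at most $\kappa$ branch sets lie in $B$. So, by the claim, it suffices to find either a complete minor of order more than $4\mu/c+\kappa$, or one of order $\mu+\kappa$ in which every branch set contains a gadget.

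Suppose that there is no minor of the first kind. By Theorem~\ref{thm:ast}, deleting at most $c|U|/8<g/4$ vertices breaks $F[U]$ into components of size at most $k$. Let $X$ consist of these vertices together with $\partial U$, so that $|X|<3g/4$. The components $W$ of $F[U\sm X]$ which contain a gadget number at most $g$, and have total size at least $Lg/4$. As centres are not trapped, each has more than $\tau|W|$ neighbours, all in $X$. Contracting these components gives a bipartite minor, with $X$ as one side, which has at most $2g$ vertices and at least $\tau Lg/4$ edges. For large $L$, Theorem~\ref{thm:mader} gives a $K_{\mu+\kappa+1}$ minor in this bipartite graph. At most one branch set lies inside $X$, and the others form a minor of the second kind.

\step{Linking the centres.}
Choose $h$ of the gadgets in $U\sm\partial U$, say $T_1,\dots,T_h$, with centres $v_1,\dots,v_h$ corresponding to the vertices of $H$. Let $V_0$ be the set of these centres. Form $F'$ from $F[U\sm V_0]$ by adding $\Delta$ \emph{clones} of each $v_i$, each joined to all the neighbours of $v_i$ in $U\sm V_0$. Let $Z$ be the set of clones. At least $\mu-h\geq2|Z|$ branch sets of our minor avoid $V_0$, and we apply Theorem~\ref{thm:rs} to $F'$ with these branch sets.

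If its conclusion holds, assign to each edge $ij$ of $H$ its own clone of $v_i$ and its own clone of $v_j$, and join these by a path inside their two branch sets. Replacing clones by centres gives a subdivision of $H$ in $F$.

Otherwise $F'$ has a separation $(A',B')$ of order less than $\Delta h$, with $Z\sseq A'$ and a branch set inside $B'\sm A'$. The sets $A=(A'\sm Z)\cup V_0$ and $B=(B'\sm Z)\cup V_0$ form a separation of $F[U]$ of order at most $\kappa$, so $A$ is small. For some $i$, fewer than $\Delta$ vertices of $A'\cap B'$ are clones of $v_i$ or lie in $T_i-v_i$. The component $W$ of $v_i$ in $T_i-(A'\cap B')$ then has at least $L$ vertices, and some clone $z$ of $v_i$ lies in $A'\sm B'$. The set $(W\sm\{v_i\})\cup\{z\}$ is connected in $F'$ and avoids $A'\cap B'$, so it lies in $A'\sm B'$. Since $W$ also avoids $\partial U$, all its neighbours in $F$ lie in $A$. Thus $W\sseq A\sm\partial A$, contradicting \eqref{eq:small}.
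\end{proof}

To finish the proof of Theorem~\ref{thm:degree}, fix a large $L$. By Lemma~\ref{lem:gadgets} we may assume that $G$ has $cn$ disjoint gadgets. The expected number of them contained in $G_p$ is some $E\geq p^{L^\Delta}cn$. By Chernoff's bound, at least $E/2$ are contained in $G_p$ with probability $1-o(1)$. By Lemma~\ref{lem:trapped} and Markov's inequality, the probability that more than $E/4$ of these have trapped centres is at most $4\sum_{s\geq L}e^{-\tau s}$. So by Lemma~\ref{lem:link}, applied with $p^{L^\Delta}c/4$ in place of $c$, the graph $G_p$ contains a subdivision of $H$ with probability at least
\[1-4\sum_{s\geq L}e^{-\tau s}-o(1).\]
As $L$ can be taken arbitrarily large, the theorem follows. \qed

\section{Concluding remarks}\label{sec:conclusion}

Two standard examples show that our results are sharp. First let $d$ be an integer, and let $G$ be a random $(d+2)$-regular graph whose order $n$ is large in terms of $k$ and $d$. With high probability no set of at most $(d+3)k$ vertices spans more edges than it has vertices. Counting the edges which meet a $k$-set $S$ then gives $(d+2)k-k\leq k+|N(S)|$, so $G$ is an $({=}k,d)$-vertex expander. Thus the degree in Theorem~\ref{thm:degree} cannot be raised, even when $p=1$. Moreover, for fixed $p<1/(d+1)$ the percolation is subcritical, and with high probability every component of $G_p$ has at most one cycle. In particular, there is no $K_4$ minor.

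Next let $n=\lceil4kd\rceil$ and $G=G(n,\min\{1,4/k\})$. A $k$-set with fewer than $kd$ neighbours has no edges to some set of at least $n/2$ other vertices. So $G$ is an $({=}k,d)$-vertex expander with probability at least $1-4^ne^{-2n}$, and we may fix an outcome with $O(kd^2)$ edges. Let $p=(1+\eps)/(d+1)$ with $\eps\leq1/3$. Then $G_p$ is empty with probability $\exp(-O(kd))$, which matches our failure probability. Typically $G_p$ has $O(kd)$ vertices and edges, which matches parts (i) and (iii) of Corollary~\ref{cor:main}. It then has $\exp(O(kd))$ minors, while there are $\exp(\Omega(h\log h))$ non-isomorphic subcubic graphs on $h$ vertices. This matches part (ii).

Our proof of Theorem~\ref{thm:main} may contract connected sets many times over, and we do not know whether contraction is necessary.

\begin{question}
In Theorem~\ref{thm:main}, can the expander be found as a subgraph of $G_p$?
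\end{question}

We have also not managed to combine the optimal size in Corollary~\ref{cor:main}(ii) with the optimal degree in Theorem~\ref{thm:degree}.

\begin{question}
Fix $d\geq1$ and $p>1/(d+1)$. Is there $c>0$ such that, for every $({=}k,d)$-vertex expander $G$, with high probability $G_p$ contains a subdivision of every graph with maximum degree at most $\lceil d\rceil+2$ and at most $ck/\log k$ vertices?
\end{question}

\end{document}
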